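\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\bar{\alpha}}

\title{$L^2$-Betti numbers of almost-normal inclusions of $C^*$-tensor categories via the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Valvekens' theorem that vanishing of $L^2$-Betti numbers up to a given degree passes from an almost-normal subcategory to the ambient rigid $C^*$-tensor category. Almost-normality makes the ambient tube algebra act by Lipschitz maps for the rank metric of the subcategory. The usual inductive construction of a contracting homotopy can then be carried out up to errors of small rank, and this proves the theorem.
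\end{abstract}

\section{Introduction}

A basic vanishing principle for discrete groups says that if the $L^2$-Betti numbers of a normal subgroup are zero up to some degree, then so are those of the whole group \cite[Theorem~3.3(2)]{lueck}. Bader, Furman and Sauer showed that the subgroup only needs to be commensurated \cite[Corollary~1.4]{bfs}. After Popa, Shlyakhtenko and Vaes had introduced $L^2$-Betti numbers for rigid $C^*$-tensor categories \cite{psv}, Valvekens extended the principle to this setting \cite[Theorem~3.8]{val}: if $\cC$ is almost normal in $\cD$ and $\beta^{(2)}_n(\cC)=0$ for all $n\leq d$, then $\beta^{(2)}_n(\cD)=0$ for all $n\leq d$. He deduced that the categories associated with non-discrete totally disconnected groups in \cite{av} have vanishing $L^2$-Betti numbers. The purpose of this note is to give a simpler proof of the vanishing theorem, in full generality. We do not discuss the independent results of \cite{val} on Hecke pairs.

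The proof in \cite{val}, which is the only one we know of, compares the absolute and relative bar resolutions by means of a bicomplex. Controlling its columns takes an induction on relative tensor powers, flatness of certain coset modules, flatness and dimension preservation for induction of semifinite von Neumann algebras, and an exact scaling formula for the dimension.

None of these ingredients is needed here. Let $N\subset M$ be the von Neumann algebras that $\cC\subset\cD$ gives rise to, and let $R$ be the ring generated by $N$ and the tube algebra of $\cD$. We show that a single complex $Q_\bullet$ of projective $R$-modules computes the $L^2$-homology of both categories: its own homology gives that of $\cC$, and the homology of $L^2(M)\otimes_R Q_\bullet$ is that of $\cD$. The hypothesis on $\cC$ says that cycles in $Q_\bullet$ are boundaries up to errors of small $N$-rank. A trace estimate shows that multiplication by an element of $R$ keeps such errors small. Hence $Q_\bullet$ has an approximate $R$-linear contraction in degrees $\leq d$, and a contraction survives tensoring with $L^2(M)$.

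Several of the tools are borrowed. The local criterion for dimension zero is due to Sauer \cite{sauer}, and the rank metric on modules to Thom \cite{thom}. Our generic criterion, Proposition~\ref{prop:generic}, is close in spirit to their work on orbit equivalence. Its Lipschitz hypothesis is a quantitative form of Sauer's dimension compatibility \cite[Definition~4.6]{sauer} (see also \cite{sp}), and it was observed for groupoid rings in \cite[\S~4]{thom}. The Pimsner--Popa bases that we use come from \cite{krvv}. The idea of moving $N$ past the part of the tube algebra supported on a double coset is already in \cite{val}, and our trace estimate takes the place of the scaling formula proved there. We use no result of \cite{val}, and we include proofs of the facts taken from \cite{sauer} and \cite{krvv}. The argument thus relies only on the definitions in \cite{psv} and on textbook facts.

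\section{Preliminaries}

\subsection{Dimension theory}

Let $M$ be a von Neumann algebra with a normal semifinite faithful (n.s.f.) trace $\tau$. Left and right support projections are equivalent. So for $x$ in $M$ or $L^2(M)$ and a projection $q\in M$,
\begin{equation}\label{eq:support}
\text{the left support of $xq$ has trace at most $\tau(q)$.}
\end{equation}
Let $H$ be an algebraic left $M$-module. Its L\"uck dimension $\dim_M H$ is the supremum of $(\Tr\otimes\tau)(P)$ over the finite-trace projections $P\in M_k(\CC)\otimes M$ for which $M^kP$ embeds in $H$. The \emph{rank} of $\xi\in H$ is
\[
\rk_M(\xi)=\inf\{\tau(q)\mid q\in M\text{ a projection with }q\xi=\xi\}.
\]
The rank is subadditive, since $\tau(q\vee q')\leq\tau(q)+\tau(q')$. It does not increase under module maps, nor, by \eqref{eq:support}, under multiplication by elements of $M$. A module is \emph{locally finite} if all its elements have finite rank. By \eqref{eq:support}, this holds for every subquotient of a direct sum of modules $L^2(M)p$ with $\tau(p)<\infty$.

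The following is the semifinite version of \cite[Theorem~2.4]{sauer}.

\begin{lemma}\label{lem:local}
A locally finite module $H$ has dimension zero if and only if all its elements have rank zero.
\end{lemma}
\begin{proof}
Nonzero elements of $M^k$ have nonzero rank, so the condition is sufficient. Conversely, let $\dim_MH=0$ and $\xi=p\xi$ with $\tau(p)<\infty$. Put $J=\{x\in Mp\mid x\xi=0\}$, and let $e\leq p$ be the join of the right supports of the elements of $J$. Then $x\mapsto x\xi$ embeds $M(p-e)$ in $H$, so $e=p$. Given $\varepsilon>0$, we can therefore find $x_1,\ldots,x_k\in J$ such that the support of $y=\sum_l x_l^*x_l\in J$ has trace greater than $\tau(p)-\varepsilon$. For small $\delta>0$, the projection $f=1_{[\delta,\infty)}(y)\in My\subset J$ satisfies $\tau(p-f)<\varepsilon$ and $(p-f)\xi=\xi$.
\end{proof}

\subsection{Rigid $C^*$-tensor categories}

\subsubsection{The tube algebra}

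We recall the definitions from \cite{psv}, in the form given in \cite[\S~2]{krvv}. Let $\cD$ be a rigid $C^*$-tensor category with irreducible unit $\epsilon$. We write $(\beta,\alpha)$ for the space of morphisms $\alpha\to\beta$, and we fix standard solutions $s_\alpha\in(\alpha\ab,\epsilon)$, $t_\alpha\in(\ab\alpha,\epsilon)$ of the conjugate equations. As a vector space, the tube algebra of $\cD$ is
\[
A=\bigoplus_{i,j,\alpha\in\Irr(\cD)}(i\alpha,\alpha j).
\]
For an arbitrary object $\gamma$, a morphism $Y\in(i\gamma,\gamma j)$ determines an element $[Y]=\sum_w(1\otimes w^*)Y(w\otimes1)$ of $A$. Here the $w$ are isometries from irreducible objects into $\gamma$ with $\sum_w ww^*=1$. One has
\begin{equation}\label{eq:slide}
[(1\otimes T)Y]=[Y(T\otimes1)]\qquad\text{for } T\in(\gamma',\gamma),\ Y\in(i\gamma,\gamma'j).
\end{equation}
The product and involution are given by
\[
[Y][Z]=\delta_{j,j'}[(Y\otimes1)(1\otimes Z)],\qquad
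x^\#=(t_\alpha^*\otimes1\otimes1)(1\otimes x^*\otimes1)(1\otimes1\otimes s_\alpha)
\]
for $Y\in(i\gamma,\gamma j)$, $Z\in(j'\gamma',\gamma'k)$ and $x\in(i\alpha,\alpha j)$.

The identity morphisms $p_i\in(i\epsilon,\epsilon i)$ are orthogonal projections in $A$, and their finite sums $p_F=\sum_{i\in F}p_i$ are local units. The trace $\tau$ on $A$ is the categorical trace on each summand $(i\epsilon,\epsilon i)$ and is zero on all others. It extends to an n.s.f.\ trace on the von Neumann algebra $M$ generated by $A$ in the GNS representation \cite[Proposition~3.10]{psv}. We keep the symbol $\#$ for the adjoint in this algebra.

The counit of $A$, which is supported on $p_\epsilon Ap_\epsilon$, makes $\CC$ a left $A$-module. Writing $L^2(M)^0$ for the linear span of the spaces $L^2(M)p_i$, one defines
\[
\beta_n^{(2)}(\cD)=\dim_M\Tor_n^A(L^2(M)^0,\CC).
\]
Throughout, we fix a resolution $L_\bullet$ of $\CC$ whose terms are direct sums of the projective modules $Ap_j$. For any right $A$-module $H$ we have $H\otimes_AAp_j\cong Hp_j$, and therefore
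\begin{equation}\label{eq:betti}
\beta_n^{(2)}(\cD)=\dim_MH_n(L^2(M)\otimes_AL_\bullet).
\end{equation}

\subsubsection{Inclusions of rigid $C^*$-tensor categories}

Let $\cC\subset\cD$ be a full rigid $C^*$-tensor subcategory. The \emph{coset} $\cC\alpha$ and the \emph{double coset} $\cC\alpha\cC$ of $\alpha\in\Irr(\cD)$ consist of the irreducible subobjects of $\pi\alpha$, respectively $\pi\alpha\pi'$, for $\pi,\pi'\in\cC$. By Frobenius reciprocity, the cosets partition $\Irr(\cD)$, and so do the double cosets.

For $S\subset\Irr(\cD)$, let $A_S$ be the span of all $(i\alpha,\alpha j)$ with $\alpha\in S$ and $i,j\in\Irr(\cD)$. Then $B=A_{\Irr(\cC)}$ is a $*$-subalgebra containing every $p_i$. Denote its $\sigma$-weak closure by $N\subset M$. Since $\tau$ is semifinite on $N$, there is a normal trace-preserving conditional expectation $E\colon M\to N$. On $A$ it deletes the summands with $\alpha\notin\cC$, because these are orthogonal to $B$. In other words,
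\[
E([Y])=[(1\otimes P^\gamma)Y]\qquad\text{for } Y\in(i\gamma,\gamma j),
\]
where $P^\gamma$ is the projection onto the largest subobject of $\gamma$ in $\cC$. These projections are natural in $\gamma$, and Frobenius reciprocity gives $P^{\pi\gamma}=1\otimes P^\gamma$ for $\pi\in\cC$.

The next lemma is a form of \cite[Lemmas~3.2 and~3.11]{krvv}.

\begin{lemma}\label{lem:basis}
For every coset $S=\cC\alpha$ and $j\in\Irr(\cD)$, there is a finite family $V(S,j)$ in $A_Sp_j$, each member of which lies in some $p_kA$, such that
\[
x=\sum_{v\in V(S,j)}E(xv^\#)v\qquad\text{for all }x\in A_Sp_j.
\]
If $x\in A_{S'}p_{j'}$ for a coset $S'$ and $(S',j')\neq(S,j)$, then $E(xv^\#)=0$ for all $v\in V(S,j)$.
\end{lemma}
\begin{proof}
Write $t=t_\alpha$. Choose isometries $u\colon k_u\to\alpha j\ab$ with $k_u$ irreducible and $\sum_u uu^*=1$, and put
\[
v_u=(u^*\otimes1_\alpha)(1_{\alpha j}\otimes t)\in(k_u\alpha,\alpha j).
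\]
The conjugate equations give $v_u^\#=(t^*\otimes1_{j\ab})(1_{\ab}\otimes u)$, and hence
\[
\sum_u(v_u^\#\otimes1_\alpha)(1_{\ab}\otimes v_u)=(1_j\otimes t)(t^*\otimes1_j).
\]
Let $x\in(i\beta,\beta j')$. If $j'\neq j$ then $xv_u^\#=0$, and if $\beta\notin\cC\alpha$ then $P^{\beta\ab}=0$. In both cases $E(xv_u^\#)=0$. For $j'=j$, the last display and \eqref{eq:slide} yield
\[
\sum_uE(xv_u^\#)v_u
=\bigl[(1_i\otimes P^{\beta\ab}\otimes1_\alpha)(1_{i\beta}\otimes t)\,x\,(1_\beta\otimes t^*\otimes1_j)\bigr]
=(1_i\otimes\theta_\beta)x,
\]
where $\theta_\beta=(1_\beta\otimes t^*)(P^{\beta\ab}\otimes1_\alpha)(1_\beta\otimes t)\in(\beta,\beta)$. The morphism $\theta_\beta$ is natural in $\beta$, and $\theta_{\pi\alpha}=1\otimes\theta_\alpha$ for $\pi\in\cC$. So for all $\beta\in\cC\alpha$ it equals one and the same scalar $\theta_\alpha$, which is strictly positive because $P^{\alpha\ab}\neq0$. The elements $\theta_\alpha^{-1/2}v_u$ form the required family.
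\end{proof}

\begin{corollary}\label{cor:proj}
The left $B$-module $Ap_j$ is projective, and multiplication is an isomorphism from $N\otimes_BAp_j$ onto the linear span $NAp_j\subset M$.
\end{corollary}
\begin{proof}
Let $v$ run through $\bigsqcup_SV(S,j)$, with $v\in p_{k(v)}A$. The map $x\mapsto(E(xv^\#))_v$ embeds $Ap_j$ in $\bigoplus_vBp_{k(v)}$, with left inverse $(b_v)_v\mapsto\sum_vb_vv$. The inverse of the multiplication map is $x\mapsto\sum_vE(xv^\#)\otimes v$.
\end{proof}

In particular, $L_\bullet$ is also a projective resolution of $\CC$ over $B$. As in \cite[Lemma~3.10]{krvv}, it can be used to read off the $L^2$-homology of $\cC$.

\begin{lemma}\label{lem:hypothesis}
If $\beta_n^{(2)}(\cC)=0$, then every element of $H_n(N\otimes_BL_\bullet)$ has $N$-rank zero.
\end{lemma}
\begin{proof}
If $\alpha\in\cC$ and $(i\alpha,\alpha j)\neq0$, then $i\in\cC$ if and only if $j\in\cC$. So $B$ is the direct sum of the tube algebra of $\cC$ and a $*$-algebra on which the counit vanishes, and $N$ splits accordingly. A projective resolution of $\CC$ over the first summand is one over $B$ as well. Comparing it with $L_\bullet$ identifies $H_n(L^2(N)^0\otimes_BL_\bullet)$ with the module whose dimension defines $\beta_n^{(2)}(\cC)$. By Lemma~\ref{lem:local}, all its elements have rank zero.

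Since $L_\bullet$ is projective, $N\otimes_BL_\bullet$ is a subcomplex of $L^2(N)^0\otimes_BL_\bullet$. Let $z$ be an $n$-cycle of the subcomplex and $\varepsilon>0$. By the above, $(1-q)z=\partial y$ for a projection $q\in N$ with $\tau(q)<\varepsilon$ and a finite sum $y=\sum_l\xi_l\otimes x_l$ with $\xi_l\in L^2(N)^0$. For large $\lambda$, the join $q'$ of $q$ and the spectral projections $1_{(\lambda,\infty)}(\xi_l\xi_l^\#)$ still has trace less than $\varepsilon$. Then $(1-q')\xi_l\in N$ for all $l$, so $(1-q')z=\partial((1-q')y)$ is a boundary in the subcomplex.
\end{proof}

\section{The vanishing theorem}

\subsection{Almost-normal inclusions}

\begin{definition}[{\cite{val}}]
The subcategory $\cC\subset\cD$ is \emph{almost normal} if every double coset $\cC\alpha\cC$ is a finite union of cosets $\cC\beta$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.8]{val}}]\label{thm:main}
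Let $\cC$ be an almost-normal subcategory of a rigid $C^*$-tensor category $\cD$, and let $d\geq0$. If $\beta_n^{(2)}(\cC)=0$ for all $0\leq n\leq d$, then $\beta_n^{(2)}(\cD)=0$ for all $0\leq n\leq d$.
\end{theorem}

\subsection{Proof of the vanishing theorem}

We first prove a generic criterion that makes no reference to categories, and then check its hypotheses.

\subsubsection{An approximate contraction}

\begin{proposition}\label{prop:generic}
Let $N\subset M$ be a unital inclusion of von Neumann algebras, and $\tau$ an n.s.f.\ trace on $M$ that is semifinite on $N$. Let $N\subset R\subset M$ be an intermediate ring with the following property.
\begin{itemize}
\item[$(*)$] For each $r\in R$ there is $c>0$ such that $\rk_N(r\xi)\leq c\,\rk_N(\xi)$ for every element $\xi$ of every left $R$-module.
\end{itemize}
Let $(Q_n)_{n\geq0}$ be a complex of left $R$-modules, each a direct sum of modules $Rp$ with $p\in N$ a projection of finite trace. If all elements of $H_n(Q_\bullet)$ have $N$-rank zero for $n\leq d$, then
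\[
\dim_MH_n(L^2(M)\otimes_RQ_\bullet)=0\qquad\text{for all }n\leq d.
\]
\end{proposition}
\begin{proof}
We first observe that an approximate cycle is close to a boundary: for $n\leq d$ and $y\in Q_n$,
\begin{equation}\label{eq:near}
\inf_{w\in Q_{n+1}}\rk_N(y-\partial w)\leq\rk_N(\partial y).
\end{equation}
Indeed, if $q\in N$ is a projection with $q\,\partial y=\partial y$, then $(1-q)y$ is a cycle. So there are projections $q'\in N$ of arbitrarily small trace for which $(1-q')(1-q)y$ is a boundary $\partial w$. Then $y-\partial w=qy+q'(1-q)y$ has rank at most $\tau(q)+\tau(q')$.

Next we construct, for each $n\leq d$, a sequence of $R$-linear maps $h_n^k\colon Q_n\to Q_{n+1}$ such that the errors $f_n^k=\id-\partial h_n^k-h_{n-1}^k\partial$ satisfy
\begin{equation}\label{eq:contraction}
\lim_{k\to\infty}\rk_N(f_n^ky)=0\qquad\text{for all }y\in Q_n.
\end{equation}
In negative degrees all modules and maps are zero. Suppose that the maps have been constructed in degrees below $n$. Let $e=pe$ be the generator of one of the summands $Rp$ of $Q_n$, and put $y_k=e-h_{n-1}^k\partial e$. Then $\partial y_k=f_{n-1}^k\partial e$ tends to zero in rank. By \eqref{eq:near}, there are $w_k\in Q_{n+1}$ with $\rk_N(y_k-\partial w_k)\to0$. Define $h_n^k$ on this summand by $h_n^k(e)=pw_k$. Since $py_k=y_k$, we get $f_n^ke=p(y_k-\partial w_k)$, so \eqref{eq:contraction} holds for each generator $e$. By $(*)$ and subadditivity, it then holds on all of $Q_n$.

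Finally, let $z=\sum_l\xi_l\otimes y_l$ be a cycle in $L^2(M)\otimes_RQ_n$ with $n\leq d$. For every $k$, it is homologous to
\[
z-\partial(\id\otimes h_n^k)z=\sum_l\xi_l\otimes f_n^ky_l.
\]
If $qy=y$ for a projection $q\in N$, then $\xi\otimes y=\xi q\otimes y$. Hence $\rk_M(\xi\otimes y)\leq\rk_N(y)$ by \eqref{eq:support}. The $M$-rank of the class of $z$ is therefore at most $\sum_l\rk_N(f_n^ky_l)$, which tends to zero. Lemma~\ref{lem:local} finishes the proof.
\end{proof}

\subsubsection{A rank estimate}

We return to the algebras $A$, $B$, $M$ and $N$ associated with $\cC\subset\cD$, and we let $R$ be the subring of $M$ generated by $N$ and $A$. The following lemma is the only place where almost-normality is used.

\begin{lemma}\label{lem:lipschitz}
If $\cC$ is almost normal in $\cD$, then $Rp_j=NAp_j$ for all $j\in\Irr(\cD)$, and $R$ satisfies $(*)$.
\end{lemma}
\begin{proof}
Fix $a\in A$ and any $p=p_F$ with $ap=a$. Choose a finite union $S$ of double cosets such that $a$ belongs to $X=A_Sp$. Then $X$ is stable under right multiplication by $pBp$, so its $\sigma$-weak closure $\overline X$ is stable under right multiplication by $pNp$. By almost-normality, $S$ is a finite union of cosets. Lemma~\ref{lem:basis} thus provides a \emph{finite} family $V$ in $X$ such that
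\begin{equation}\label{eq:expansion}
x=\sum_{v\in V}E(xv^\#)v
\end{equation}
for all $x\in X$. Since $E$ is normal, this remains true for all $x\in\overline X$.

In particular, $aNp\subset\overline X\subset NA$. As $F$ can be taken arbitrarily large, it follows that $aNA\subset NA$. So $NA$ is stable under left multiplication by both $A$ and $N$, which gives $Rp_j=NAp_j$.

Now let $q\leq p$ be a projection in $N$. Consider the row $\rho$ and the self-adjoint matrix $G$ over $N$ given by
\[
\rho_v=E(aqv^\#),\qquad G_{v,w}=E(vqw^\#)\qquad(v,w\in V).
\]
For $x\in X$, expand $xq\in\overline X$ by \eqref{eq:expansion}, multiply on the right by $qw^\#$ and apply $E$. This gives
\[
E(xqw^\#)=\sum_{v\in V}E(xqv^\#)\,G_{v,w}.
\]
Taking $x\in V$ shows that $G$ is a projection, and taking $x=a$ shows that $\rho=\rho G$. The left support $s\in N$ of the row $\rho$ is therefore equivalent to a subprojection of $G$, so
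\[
\tau(s)\leq\sum_{v\in V}\tau(vqv^\#)\leq c\,\tau(q),\qquad\text{where } c=\sum_{v\in V}\|v\|^2.
\]
Moreover $saq=aq$, because $aq=\sum_v\rho_vv$.

Let $\xi$ be an element of a left $R$-module, and $q_0\in N$ a projection with $q_0\xi=\xi$. Apply the above to the left support $q\leq p$ of $pq_0$, which has $\tau(q)\leq\tau(q_0)$. We have $a\xi=ap\xi=aqp\xi$, and so $sa\xi=a\xi$. This proves that $\rk_N(a\xi)\leq c\,\rk_N(\xi)$. The elements of $R$ that satisfy such an inequality form a subring containing $N$ and $A$, so $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The terms of $Q_\bullet=R\otimes_AL_\bullet$ are direct sums of modules $Rp_j$. On a summand $Ap_j$ of $L_n$, the natural chain map $N\otimes_BL_\bullet\to Q_\bullet$ is the multiplication map $N\otimes_BAp_j\to Rp_j$. By Corollary~\ref{cor:proj} and Lemma~\ref{lem:lipschitz}, it is an isomorphism of left $N$-modules. Lemma~\ref{lem:hypothesis} now shows that all elements of $H_n(Q_\bullet)$ have $N$-rank zero for $n\leq d$. Since $R$ satisfies $(*)$, Proposition~\ref{prop:generic} applies. As $L^2(M)\otimes_RQ_\bullet=L^2(M)\otimes_AL_\bullet$, we conclude from \eqref{eq:betti} that $\beta_n^{(2)}(\cD)=0$ for all $n\leq d$.
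\end{proof}

\section{Concluding remarks}

The trivial module played a role only in the first paragraph of the proof of Lemma~\ref{lem:hypothesis}. The same argument therefore applies to every nondegenerate left $A$-module $W$: if $\cC\subset\cD$ is almost normal and $\Tor_n^B(L^2(N)^0,W)$ has $N$-dimension zero for all $n\leq d$, then $\Tor_n^A(L^2(M)^0,W)$ has $M$-dimension zero for all $n\leq d$.

For a commensurated subgroup $\Lambda<\Gamma$, one can run the proof directly with $B=\CC[\Lambda]$ and $A=\CC[\Gamma]$. Coset representatives then replace Lemma~\ref{lem:basis}, and the Lipschitz constant obtained for $g\in\Gamma$ is the number of cosets in $\Lambda g\Lambda$. This gives a proof of \cite[Corollary~1.4]{bfs} that uses neither affiliated operators nor the scaling of $L^2$-Betti numbers under passage to subgroups of finite index.

\end{document}
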